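\documentclass[pre,amsmath,amssymb]{revtex4}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\begin{document}
\title{EXACT TAIL OF THE ENERGY PROFILE OF A WAVEPACKET IN A SINGLE DISORDERED CHAIN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinite harmonic chain with independent random couplings, excited at one site. Its energy profile, averaged over time and disorder, has been predicted to decay as $|n|^{-\eta}$, with $\eta=5/2$ for a displacement and $\eta=3/2$ for a momentum excitation. We prove this law and show that the disorder average is not needed. For almost every realization, the time averaged energy satisfies $|n|^\eta\,\overline{e_n}\to\mathcal C$ along all sites, without any spatial smoothing. The prefactor $\mathcal C$, previously known only up to a fit parameter, is obtained exactly at every strength of disorder. For a finite averaging time $T$ the profile approaches a nonrandom scaling function of $|n|/T$, uniformly in $T$. This yields the growth of the time averaged moments in a single sample, including their amplitudes.
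\end{abstract}
\maketitle

\section{Introduction}

All normal modes of a harmonic chain with random couplings are localized \cite{DKS}. However, translation invariance forces the localization length to diverge as $\omega^{-2}$ at low frequency \cite{MI}. An initially localized wavepacket therefore develops long tails, and the second moment of its energy grows with time \cite{Zavt,DK}.

Lepri, Schilling and Aubry \cite{LSA} traced this growth to the limiting profile. For the local energy $e_n(t)$, averaged over time (bar) and disorder (brackets), they found
\begin{equation}\label{lsa}
\langle\overline{e_n}\rangle\propto|n|^{-\eta},
\end{equation}
with $\eta=5/2$ for an initial displacement $A$ of the site $0$ and $\eta=3/2$ for an initial momentum $B$. Their derivation takes a correlation function of the modes to be a pure exponential at all distances. The prefactor then contains an unknown parameter $\lambda$, whose fitted value differed strongly between the two excitations. They also regarded the averaged profile as unobservable in a single realization. The picture was later applied to L\'evy disorder \cite{ZLW} and to granular chains \cite{ATS}.

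Rigorous results exist for the heat current \cite{AH} and the hydrodynamic limit \cite{BHO} of such chains. For the Schr\"odinger dynamics generated by the same dynamical matrix, Li, Wang and Zhang \cite{LWZ} gave upper and lower bounds on the growth exponents of the moments. Nakano and Xia \cite{NX} determined almost sure exponents in a related model. These works do not give the profile or any amplitude. At a fixed energy and weak disorder, the \emph{disorder averaged} profile is known from the work of Berezinskii and Gogolin \cite{Ber,Gog}, and it has been integrated over the energies of a quantum wavepacket \cite{RW}. To our knowledge Eq.~(\ref{lsa}) has not been proved, and no such law is known for a single sample.

In this paper we prove the following. Let the couplings $K_n$ be independent, with a common bounded density supported in $[K_-,K_+]\subset(0,\infty)$. Let $m$ be the mass and $\Delta^2=\langle K^{-2}\rangle/\langle K^{-1}\rangle^2-1$. Then, with probability one,
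\begin{equation}\label{main}
\lim_{|n|\to\infty}|n|^\eta\,\overline{e_n}=\mathcal C=
\begin{cases}
\dfrac{3J_-}{\sqrt\pi\,\Delta^3}\,\dfrac{A^2}{\langle K^{-1}\rangle}&\text{(displacement)},\\[3mm]
\dfrac{J_+}{8\sqrt\pi\,\Delta}\,\dfrac{B^2}{m}&\text{(momentum)},
\end{cases}
\end{equation}
where $J_+\approx1.37$ and $J_-\approx0.76$ are the numbers
\begin{equation}\label{J}
J_\pm=\int_0^\infty\varpi(k)(1+k^2)^{\pm1/2}dk,\qquad
\varpi(k)=\frac{\pi^2k\sinh\pi k}{(1+\cosh\pi k)^2}.
\end{equation}
More generally, put $f^{[T]}=T^{-1}\int_0^\infty e^{-t/T}f(t)\,dt$ and $f^{[\infty]}=\overline f$, and let $c_s=(m\langle K^{-1}\rangle)^{-1/2}$ be the sound velocity. There is a nonrandom continuous function $F$, given in Eq.~(\ref{F}), such that $F(0)=\mathcal C$ and
\begin{equation}\label{unif}
\sup_{0<T\le\infty}\Big|\,|n|^\eta e_n^{[T]}-F\Big(\frac{|n|}{2c_sT}\Big)\Big|\longrightarrow0,\qquad|n|\to\infty .
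\end{equation}
The probability that the left side exceeds a fixed tolerance decays faster than any power of $|n|$. Thus Eq.~(\ref{unif}) holds almost surely and also in the mean.

The reason is that site $n$ is reached by about $\sqrt n$ modes of frequency $\omega\sim n^{-1/2}$, and the sum over them replaces the disorder average. Stabilization by frequency averaging is familiar for pulses in layered media \cite{FGPS} and for random trigonometric sums \cite{SZ}. The diffusion limit of transfer matrices is also known \cite{FGPS,KVV}, as is the Brownian shape of weakly localized modes \cite{RV}. What has to be added is a bound on the fluctuations that is strong enough to hold at every site, and a control of infinite times.

The paper is organized as follows. Section II introduces the model and proves that its transfer matrices are self-averaging in frequency. In Section III we derive the profile, its prefactor and the moments. Section IV summarizes.

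\section{THE DISORDERED HARMONIC CHAIN}

\subsection{Anderson modes and local energy}

We choose units with $m=\langle K^{-1}\rangle=1$ and write $K_j^{-1}=1+\kappa_j$, so that $\langle\kappa_j\rangle=0$ and $\langle\kappa_j^2\rangle=\Delta^2$. The equations of motion are
\[
\ddot u=-Du,\qquad(Du)_j=K_{j-1}(u_j-u_{j-1})-K_j(u_{j+1}-u_j),\qquad j\in\mathbb Z .
\]
Initially $u_j=A\delta_{j0}$ and $\dot u_j=B\delta_{j0}$, with exactly one of $A,B$ nonzero. By mirror symmetry we may take $n>0$.

The letters $C,c$ denote positive nonrandom constants, independent of $n$, which may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-p})$ for every $p$. Such bounds will be uniform in the remaining indices, so that polynomially many events can be intersected.

With probability one $D$ has an orthonormal basis of real eigenmodes $Q_\nu$, with distinct frequencies $0<\omega_\nu\le\omega_{\max}=2\sqrt{K_+}$ \cite{DKS,SW}. Let $\mu_j=\sum_\nu Q_\nu(j)^2\delta_{\omega_\nu}$. Comparison with the ordered chain with couplings $K_-$ gives
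\begin{equation}\label{nash}
\mu_j([0,x])\le2x^2(D+x^2)^{-1}_{jj}\le Cx .
\end{equation}
For $\zeta=\omega+i\epsilon$ with $\epsilon>0$ we put $g_{jk}(\zeta)=\zeta(D-\zeta^2)^{-1}_{jk}$. Then $|g_{jk}|\le1/\epsilon$ and
\begin{equation}\label{img}
\im g_{jk}=\frac12\sum_\nu Q_\nu(j)Q_\nu(k)\big[\Pi_\epsilon(\omega-\omega_\nu)+\Pi_\epsilon(\omega+\omega_\nu)\big],\qquad\Pi_\epsilon(x)=\frac{\epsilon}{x^2+\epsilon^2}.
\end{equation}
The central objects are the following measures on $\omega\ge0$:
\[
\Lambda_n^\epsilon(d\omega)=\frac{8\epsilon}\pi\big(\im g_{0n}(\omega+i\epsilon)\big)^2d\omega,\qquad
\Lambda_n^0=\sum_\nu Q_\nu(0)^2Q_\nu(n)^2\delta_{\omega_\nu}.
\]

We use the local energy of Ref.~\cite{LSA}, $e_n=\frac12\dot u_n^2-\frac12u_n\ddot u_n$, and abbreviate $k_n=\dot u_n^2$. For $\epsilon=1/2T$,
\begin{equation}\label{kin}
k_n^{[T]}=\frac12\int\big[B^2+A^2(\omega^2+\epsilon^2)\big]\Lambda_n^\epsilon(d\omega).
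\end{equation}
For $T=\infty$ this is the mode expansion. For $T<\infty$ it is Parseval's identity for $\hat u_n=\int_0^\infty e^{i\zeta t}u_n\,dt=(B/\zeta-iA)g_{0n}$. Here $|g_{0n}|^2$ has been replaced by $2(\im g_{0n})^2$, which is allowed because analyticity gives $\int_{\mathbb R}g_{0n}^2d\omega=\int_{\mathbb R}\omega^2g_{0n}^2d\omega=0$.

Parseval's identity also gives $e_n^{[T]}=\frac\epsilon\pi\int_{\mathbb R}\omega^2|\hat u_n|^2d\omega\ge0$, and
\begin{equation}\label{vir}
0\le k_n^{[T]}-e_n^{[T]}=\epsilon^2(u_n^2)^{[T]}\le\tfrac12A^2\epsilon^2\Lambda_n^\epsilon(\mathbb R_+)+CB^2T^{-2}\ln^2(2+T).
\end{equation}
For the last term we used $|u_n(t)|\le C\ln(2+t)$, which follows from Eq.~(\ref{nash}). At $T=\infty$ we recover the local virial theorem $\overline{e_n}=\overline{k_n}$ of Ref.~\cite{LSA}.

\subsection{Transfer matrices and reflection coefficients}

In this subsection $|\zeta|\le\omega_{\max}+2$. For a solution of $Du=\zeta^2u$ let $S_j=K_j(u_{j+1}-u_j)/\zeta$ and $v_j=(S_{j-1}+S_j)/2$. One step along the chain consists of three shears,
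\[
S_j=v_j-\tfrac\zeta2u_j,\qquad u_{j+1}=u_j+\zeta(1+\kappa_j)S_j,\qquad v_{j+1}=S_j-\tfrac\zeta2u_{j+1}.
\]
We pass to the wave amplitudes $Y_j=(a_j,b_j)=(u_j-iv_j,\,u_j+iv_j)/\sqrt2$ and write $Y_k=M_{kj}Y_j$. Since $\det M_{kj}=1$, we have $\|M_{kj}\|=\|M_{jk}\|$. In terms of Pauli matrices,
\begin{equation}\label{step}
M_{j+1,j}=e^{i\zeta\sigma_3}+\kappa_j\big[\tfrac\zeta2(i\sigma_3+\sigma_2)+O(|\zeta|^2)\big]+O(|\zeta|^3),
\end{equation}
where the $O$-terms are nonrandom. Following the flux $\Phi(Y)=|b|^2-|a|^2=-2\im(\bar uv)$ through the three shears gives
\begin{equation}\label{flux}
\Phi(Y_{j+1})-\Phi(Y_j)=\epsilon\big(|u_j|^2+2K_j^{-1}|S_j|^2+|u_{j+1}|^2\big)\ge c\epsilon\big(|Y_j|^2+|Y_{j+1}|^2\big).
\end{equation}

For $\epsilon>0$, the solution decaying to the left is proportional to $(r_j,1)$ at site $j$, and the one decaying to the right is proportional to $(1,\rho_j)$. The reflection coefficient $r_j$ depends only on the springs to the left of $j$, and $\rho_j$ only on those to the right. Mirror reflection exchanges them. Given a length $\ell$, define
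\[
W_j=\frac1\ell\sum_{|k-j|\le\ell}\|M_{kj}\|^2\ge1 .
\]
Summing Eq.~(\ref{flux}) over a half-line, and using $|Y_k|\ge|Y_j|/\|M_{kj}\|$ and the Schwarz inequality, we find
\begin{equation}\label{refl}
1-|r_j|,\ 1-|\rho_j|\ \ge\ c\,\epsilon\ell/W_j .
\end{equation}
The choice $\ell=1$ gives the lower bound $c\epsilon$.

To obtain $g_{0n}$ one joins the two decaying solutions at site $n$, with $u$ continuous and $v$ jumping by $-1$. The result is
\begin{equation}\label{green}
g_{0n}=\frac i2\,\frac{(1+r_0)(1+\rho_n)}{b-\rho_na},\qquad(a,b)=M_{n0}(r_0,1),\qquad|b|>|a| .
\end{equation}
In particular,
\begin{equation}\label{gb}
|g_{jj}|\le\frac2{|1-r_j\rho_j|}\le\frac{CW_j}{\epsilon\ell},\qquad|g_{0n}|\le\frac2{|b|(1-|\rho_n|)} .
\end{equation}

Let $r_j'$ and $\rho_j'$ be the coefficients obtained by setting $r_{j-N}=0$ and $\rho_{j+N}=0$. Each depends on $N$ springs only, and $r_j'=X_{12}/X_{22}$ with $X=M_{j,j-N}$. With $X=M_{N0}$ one has $\rho_0-\rho_0'=\rho_N/[X_{22}(X_{22}-X_{12}\rho_N)]$. Writing $\mathbf e=(0,1)$, we get the Weyl disk estimate
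\begin{equation}\label{weyl}
|\rho_0-\rho_0'|\le\frac2{\Phi(M_{N0}\mathbf e)}\le2e^{-c\epsilon N},
\end{equation}
together with its translated and mirrored versions. Finally, if $\Phi(Y)\ge0$ and $N\ge\ell$, Eq.~(\ref{flux}) and Jensen's inequality give
\begin{equation}\label{Z}
\Phi(M_{N0}Y)\ge\frac{c\,\epsilon\ell}{Z(Y)^2},\qquad Z(Y)=\frac1\ell\sum_{N-\ell<k\le N}|M_{k0}Y|^{-1}.
\end{equation}

\subsection{Self-averaging in frequency}

Put $R(\varphi)=e^{i\varphi\sigma_3}$ and $\gamma=\Delta^2\omega^2/8$. We remove the random travel time $\tau_j=\sum_{0\le i<j}(1+\kappa_i/2)$ by setting $\tilde M_j=R(-\omega\tau_j)M_{j0}$. This matrix will be compared with the solution of the It\^o equation
\begin{equation}\label{sde}
d\M_z=\begin{pmatrix}(\gamma-\epsilon)\,dz&d\xi_z\\ d\bar\xi_z&(\gamma+\epsilon)\,dz\end{pmatrix}\M_z,\qquad\M_0=1 .
\end{equation}
Here $\xi$ is an isotropic complex Brownian motion with $\E|\xi_z|^2=2\gamma z$. The symbol $\E$ always refers to auxiliary variables that are independent of the chain. We have $\det\M_z=1$, and the law of $\M$ is invariant under conjugation by $R(\varphi)$.

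A \emph{test function} is a $C^3$ function $\phi$ of a complex $2\times2$ matrix $X$ whose derivatives of order $0$ to $3$ are bounded by $\|\phi\|(1+\|X\|)^q$, for some fixed $q$. We shall use even powers of the Hilbert--Schmidt norm, the function $|XY|^{-1}$, and functions of $X_{12}/X_{22}$. The last two are multiplied by smooth cutoffs that equal one for $\det X=1$ and for $|X_{22}|\ge1$, respectively. These conditions hold for all our transfer matrices.

Let $0<w\le1$ and $0\le\epsilon\le w^2$. Let $\phi_\omega$ be a measurable family of nonrandom test functions with $\|\phi_\omega\|\le1$, and put $d_N(\omega)=\phi_\omega(\tilde M_N)-\E\phi_\omega(\M_N)$. We claim that for each $p\ge2$
\begin{equation}\label{lln}
|\langle d_N(w)\rangle|\le\Theta w^{1/4},\qquad\Big\|\int_0^wd_N(\omega)\,d\omega\Big\|_p\le\Theta w^{5/4}.
\end{equation}
Here $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$, and $\Theta$ denotes any factor $Ce^{CNw^2}$, with $C$ depending on $p$ and $q$.

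To prove this, note that Eq.~(\ref{step}) gives $\tilde M_{j+1}=R(-\omega\tau_j)(1+E_j)R(\omega\tau_j)\tilde M_j$, where
\[
E_j=\tfrac12\omega\kappa_j\sigma_2-\epsilon\sigma_3+\omega^2\kappa_j^2\big(\tfrac18-\tfrac14\sigma_1\big)+\kappa_jO(w^2)+O(w^3).
\]
The matrix $E_j$ is $O(w)$, has mean $O(w^2)$, and is independent of $\tau_j$ and $\tilde M_j$. Each step therefore multiplies an even moment of the Hilbert--Schmidt norm by at most $1+Cw^2$. So all moments of $\tilde M_j$, $j\le N$, are bounded by $\Theta$. Burkholder's inequality then gives $\|\tilde M_j-\tilde M_i\|_p\le\Theta w|j-i|^{1/2}$. The same two bounds hold for $\M$.

Define $\psi_j(X)=\E\phi_\omega(\M_{N-j}X)$. It is a test function of norm at most $\Theta$, and $\psi_j(X)=\E\psi_{j+1}(\M_1X)$. Moreover $d_N$ is the sum over $j<N$ of the increments
\[
\psi_{j+1}(\tilde M_{j+1})-\E\psi_{j+1}(\M_1\tilde M_j).
\]
Expand both terms to second order around $\tilde M_j$. The conjugation multiplies the off-diagonal entries of $E_j$ by $e^{\mp2i\omega\tau_j}$. After averaging over $\kappa_j$, the nonoscillating terms of order $w^2$ are the drift $\gamma-\epsilon\sigma_3$ and an off-diagonal variance $\omega^2\Delta^2/4=2\gamma$. They cancel against those of Eq.~(\ref{sde}). The increment is thus
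\begin{equation}\label{incr}
\omega\kappa_j\sum_{k=\pm2}\alpha_{jk}e^{ik\omega\tau_j}+\omega^2\sum_{k=\pm2,\pm4}\beta_{jk}e^{ik\omega\tau_j}+w^2\chi_j+w^3\chi_j' .
\end{equation}
All coefficients have $p$-norm at most $\Theta$, and the $\chi_j$ are martingale differences. The sums of the last two terms are therefore at most $\Theta w$ in $p$-norm.

The coefficients $\alpha_{jk}$ and $\beta_{jk}$ are linear in the first two derivatives of $\psi_{j+1}$ at $\tilde M_j$, with coefficients polynomial in $\tilde M_j$. They are independent of $\kappa_j,\kappa_{j+1},\dots$ Cut $[0,N)$ into blocks of length $N_0=\lceil w^{-3/2}\rceil$, the last one possibly shorter. By the increment bounds for $\tilde M$ and $\M$, these coefficients vary within a block by at most $\Theta w\sqrt{N_0}\le\Theta w^{1/4}$ in $p$-norm.

In the second term of Eq.~(\ref{incr}), freeze $\beta_{jk}$ at the first site $i$ of the block and replace $\tau_j$ by $\tau_i+j-i$. The total error is at most $\Theta w^{1/4}$. Each remaining geometric sum is bounded by $\min(N_0,C/\omega)\le C(N_0/\omega)^{1/2}$. Hence the second term contributes at most $\Theta w^{3/4}\omega^{-1/2}$ in total. The first term has mean zero, and the first bound in Eq.~(\ref{lln}) follows.

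It remains to integrate the first term over $\omega$. The result is a martingale whose quadratic variation is bounded by
\[
C\sum_{k=\pm2}\sum_{j<N}\Big|\int_0^w\omega\,\alpha_{jk}(\omega)e^{ik\omega\tau_j}d\omega\Big|^2 .
\]
Freezing $\alpha_{jk}$ on blocks costs $\Theta N(w^2w^{1/4})^2\le\Theta w^{5/2}$ in $(p/2)$-norm. For the frozen part we use the large sieve inequality: if $f$ is supported in $[0,1]$ and the points $t_j$ are spaced by at least one, then $\sum_j|\hat f(t_j)|^2\le C\int|f|^2$. (Bound $|\hat f(t_j)|^2$ by the integral of $C(|\hat f|^2+|\hat f'|^2)$ over a unit interval around $t_j$, and apply Parseval's identity.)

The points $2\tau_j$ have spacing $1+K_j^{-1}>1$ in every sample. Each block thus contributes at most $\Theta w^3$, and there are at most $\Theta w^{-1/2}$ blocks. The quadratic variation is at most $\Theta w^{5/2}$, and Burkholder's inequality completes the proof of Eq.~(\ref{lln}).

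We shall apply this when $w\ge n^{-1/2}$ and when $w\sqrt n$, $e^{Nw^2}$ and $\|\phi_\omega\|$ are bounded by a fixed power of $\ln n$. Since $p$ is arbitrary, Markov's inequality then shows that w.o.p.
\begin{equation}\label{self}
\Big|\frac1w\int_0^w\Big[\phi_\omega(M_{N0})-\E\phi_\omega\big(R(\omega\tau_N)\M_N\big)\Big]d\omega\Big|\le n^{-1/10}.
\end{equation}
To insert the random $\tau_N$, apply Eq.~(\ref{lln}) to $\phi_\omega(R(\omega t)\,\cdot)$ for all integers $0\le t\le CN$ and take the $t$ nearest to $\tau_N$. Rounding changes the frequency average by at most $\Theta w\sup\|\phi_\omega\|$ in $p$-norm. Equation (\ref{self}) holds for any segment of $N$ springs, in either direction. By conditioning, $\phi_\omega$ may depend on all springs outside that segment.

\subsection{Growth of solutions}

Since $\E\|\M_z\|^q\le Ce^{Czw^2}$, Eq.~(\ref{self}) and Jensen's inequality give, for each fixed $q$ and w.o.p.,
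\begin{equation}\label{mom}
\frac1w\int_0^w\big(W_j^q+\|M_{j+\ell,j}\|^q\big)d\omega\le Ce^{C\ell w^2}.
\end{equation}
For a solution $\M_zY$, It\^o's formula gives for $U=|\M_zY|^2$ and $\Phi=\Phi(\M_zY)$
\begin{equation}\label{ito}
d\Phi=2\epsilon U\,dz,\qquad dU=(4\gamma U+2\epsilon\Phi)\,dz+2\sqrt{\gamma(U^2-\Phi^2)}\,d\mathcal B_z,
\end{equation}
with a standard Brownian motion $\mathcal B$. If $\Phi(Y)\ge0$, the drift of $U^{-1/2}$ is at most $(-2\gamma+\frac32\gamma)U^{-1/2}$. Hence
\begin{equation}\label{neg}
\E|\M_zY|^{-1}\le e^{-\gamma z/2}|Y|^{-1}.
\end{equation}

We also need a version of this for the chain itself. There is a $q_0\in(0,1]$ such that, for $0<\omega\le\omega_{\max}+1$, $0\le\epsilon\le c\omega^2$ and $\Phi(Y)\ge0$,
\begin{equation}\label{neg2}
\langle|M_{k0}Y|^{-q_0}\rangle\le Ce^{-ck\omega^2}|Y|^{-q_0}.
\end{equation}
By independence and the invariance of the cone $\Phi\ge0$, it suffices to find a block of length of order $\omega^{-2}$ on which this moment shrinks by a fixed factor. An incomplete block is handled by the moment bounds on $\|M_{k0}\|$. For small $\omega$, the required contraction follows from Eq.~(\ref{neg}) and the first bound in Eq.~(\ref{lln}).

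For $\omega$ bounded away from zero we use Furstenberg's theorem \cite{BL}. It states that, for bounded i.i.d.\ matrices generating a noncompact, strongly irreducible subgroup of $SL(2,\mathbb R)$, the quantity $k^{-1}\langle\ln|M_{k0}Y|\rangle$ has a positive limit, uniformly in real unit vectors. In the basis $(u,v)$, two of our one-step matrices $M\ne M'$ give unipotent elements $M'M^{-1}$ and $M^{-1}M'$ with different fixed directions. So the hypotheses hold. Complex vectors are covered by taking real or imaginary parts. Thus $\langle\ln|M_{k0}Y|\rangle\ge1$ for some $k$, all unit $Y$, and all $\zeta$ near the given $\omega$. Expanding in small $q_0$ gives the contraction, and compactness makes it uniform.

\section{ENERGY PROFILE}

\subsection{The frequencies that reach a distant site}

Fix $s_0\ge1$. We first show that only frequencies of order $n^{-1/2}$ matter. There is a constant $C$ such that, for any fixed $0<x\le1\le X$, w.o.p.\ and simultaneously for all $0\le\epsilon\le s_0/n$,
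\begin{equation}\label{tight}
\Lambda_n^\epsilon\big([0,x/\sqrt n]\big)\le C\sqrt x\,n^{-3/2},\qquad
\int_{X/\sqrt n}^\infty n\omega^2\,\Lambda_n^\epsilon(d\omega)\le\frac CX\,n^{-3/2}.
\end{equation}
In particular $\Lambda_n^\epsilon(\mathbb R_+)\le Cn^{-3/2}$ w.o.p.

All small values of $\epsilon$ are controlled by a single larger one. If $0\le\epsilon\le\epsilon'$ and the interval $I$ has length at least $\epsilon'$, then
\begin{equation}\label{comp}
\Lambda_n^\epsilon(I)\le C\epsilon'\int_I\im g_{00}(\omega+i\epsilon')\,\im g_{nn}(\omega+i\epsilon')\,d\omega .
\end{equation}
Indeed, cut $I$ into cells $J$ of length between $\epsilon'$ and $2\epsilon'$. For every real $t$,
\[
\sqrt\epsilon\,\|\Pi_\epsilon(\cdot-t)\|_{L^2(J)}\le C\epsilon'\min_J\Pi_{\epsilon'}(\cdot-t),
\]
as one sees by treating $\operatorname{dist}(t,J)\le\epsilon'$ and $\operatorname{dist}(t,J)>\epsilon'$ separately. By Eq.~(\ref{img}) and Minkowski's inequality, the same holds with $\im g_{jj}$ in place of $\Pi$. Now use $(\im g_{0n})^2\le\im g_{00}\im g_{nn}$ and the Schwarz inequality. For $\epsilon=0$ use $\Lambda_n^0(J)\le\mu_0(J)\mu_n(J)$ instead.

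Values $\epsilon>\epsilon'$ may be treated one at a time. Our $\epsilon'$ will be at least a power of $1/n$, and $|\partial_\epsilon g_{0n}|\le\epsilon^{-2}$, so a grid of polynomial size suffices. Let $L_0\ge s_0$ be a large power of $4$.

\emph{Low frequencies.} Take $\epsilon'=s_0/n$ and $\ell=n$. Equations (\ref{comp}), (\ref{gb}) and (\ref{mom}) give, for $x\le\sqrt{L_0}$,
\[
\Lambda_n^\epsilon([0,x/\sqrt n])\le\frac Cn\int_0^{x/\sqrt n}W_0W_n\,d\omega\le C\sqrt x\,n^{-3/2}.
\]

\emph{Intermediate frequencies.} Let $I=[w/2,w]$, where $L=nw^2$ is a power of $4$ between $L_0$ and $4\ln^2n$. We claim that w.o.p.
\begin{equation}\label{dyad}
\Lambda_n^\epsilon(I)\le Cw^3L^{-3}.
\end{equation}
Set
\[
\ell=\lceil w^{-2}\rceil,\qquad\delta=L^{-6},\qquad\epsilon'=\delta w^2,\qquad N=\lceil C_1\ell\ln L\rceil .
\]
If $C_1$ is large, Eqs.~(\ref{self}) and (\ref{neg}) give w.o.p.
\begin{equation}\label{Zs}
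\int_IZ(Y)\,d\omega\le w\delta^8\qquad\text{for }Y=\mathbf e\text{ and }Y=(r_0,1).
\end{equation}
We then choose $L_0$ so large that $2N\le n$.

For $\epsilon\le\epsilon'$ we estimate the right side of Eq.~(\ref{comp}), so that all quantities are taken at $\omega+i\epsilon'$. Let $I'\subset I$ be the set where $|r_j\rho_j-r_j'\rho_j'|>\delta$ for $j=0$ or $j=n$. By Eqs.~(\ref{weyl}) and (\ref{Z}), $|\rho_0-\rho_0'|\le CZ(\mathbf e)^2/\delta$, and likewise for the other three coefficients. Thus Eq.~(\ref{Zs}) implies $|I'|\le Cw\delta^2$. Put
\[
h_j=\big(|1-r_j'\rho_j'|^2+\delta^2\big)^{-1/2}.
\]
Since $|1-r_j\rho_j|\ge c\delta/W_j$, we have $|g_{jj}|\le CW_jh_j$ outside $I'$ and $|g_{jj}|\le CW_j/\delta$ on $I'$.

Apply Eq.~(\ref{self}) to $(h_0h_n)^{4/3}$, first on the segment $[n-N,n]$ and then on $[-N,0]$. Each time the coefficient $r_j'$ is replaced by a variable with uniformly distributed phase. Since $|1-te^{i\varphi}|\ge|\varphi|/\pi$ for $0\le t\le1$ and $|\varphi|\le\pi$, the phase average of $h_j^{4/3}$ is at most $C\delta^{-1/3}$. Therefore $\int_I(h_0h_n)^{4/3}d\omega\le Cw\delta^{-2/3}$. H\"older's inequality with exponents $4$ and $4/3$, together with Eq.~(\ref{mom}), now gives
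\[
\int_I|g_{00}g_{nn}|\,d\omega\le Cw\big[(\delta^{-2/3})^{3/4}+\delta^{-2}(\delta^2)^{3/4}\big]\le Cw\delta^{-1/2}.
\]
Multiplying by $\epsilon'$ we obtain Eq.~(\ref{dyad}).

For $\epsilon'<\epsilon\le s_0/n$ we use the second bound in Eq.~(\ref{gb}). With $Y=(r_0,1)$ and $Z=Z(Y)$, the monotonicity of the flux gives
\[
|b|^2\ge\max\{\Phi(Y),\Phi(M_{N0}Y)\}\ge c\delta\max\{W_0^{-1},Z^{-2}\}.
\]
Hence $|g_{0n}|^2\le C\delta^{-3}W_n^2W_0^{3/4}Z^{1/2}$. By Eqs.~(\ref{mom}) and (\ref{Zs}), its integral over $I$ is at most $Cw\delta$. This proves Eq.~(\ref{dyad}) in this case too.

\emph{High frequencies.} Let $I=[n^{-1/2}\ln n,\ \omega_{\max}+1]$ and $\epsilon'=n^{-p}$, with $p$ arbitrarily large. For $\epsilon>\epsilon'$, Eq.~(\ref{gb}) gives
\[
|g_{0n}|\le C\epsilon^{-1}\min\{1,|M_{n0}(r_0,1)|^{-1}\}.
\]
Since $r_0$ is independent of $M_{n0}$, Eq.~(\ref{neg2}) shows that $\langle\Lambda_n^\epsilon(I)\rangle\le n^Ce^{-c\ln^2n}$.

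For $\epsilon\le\epsilon'$ we use Eq.~(\ref{comp}) and replace $\rho_0$ by $\rho_0'$ in $g_{00}$, with $N=n-1$. This changes $g_{00}$ by at most $C\epsilon'^{-2}|\rho_0-\rho_0'|$. By Eqs.~(\ref{flux}), (\ref{weyl}) and (\ref{neg2}), the mean of the change is at most $n^Ce^{-c\ln^2n}$. The modified $\im g_{00}$ is still positive, and it does not depend on $K_{n-1}$ and $K_n$.

We now average over these two springs. The coupling $K_j$ multiplies the rank-one matrix $d_jd_j^{\,T}$, where $d_j=\delta_{j+1}-\delta_j$. By spectral averaging \cite{SW}, the integral over $K_j$ of the spectral measure of $d_j$ is bounded by Lebesgue measure in the variable $\omega^2$. The eigenvalue equation gives
\[
Q_\nu(n)^2\le C\omega_\nu^{-4}\big[(d_{n-1}\cdot Q_\nu)^2+(d_n\cdot Q_\nu)^2\big].
\]
The conditional mean of $\mu_n$ thus has a density bounded by $C\omega^{-3}$. Modes below $\frac12\min I$ contribute at most $C\epsilon'n$ to $\im g_{nn}$ on $I$. So the conditional mean of $\im g_{nn}$ is at most $Cn^{3/2}$ there.

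Since $\int\im g_{00}\,d\omega\le\pi$, the right side of Eq.~(\ref{comp}) has mean at most $Cn^{3/2-p}$. As $p$ is arbitrary, $\Lambda_n^\epsilon(I)\le n^{-3}$ w.o.p., for all $\epsilon\le s_0/n$. Above $\omega_{\max}+1$, the Neumann series gives $|g_{0n}|\le C(\omega_{\max}/\omega)^{2n}$, which is negligible.

Finally, by Eq.~(\ref{dyad}) each intermediate interval contributes at most $Cn^{-3/2}L^{-1/2}$ to the integral in Eq.~(\ref{tight}). Summing over $L$ proves that equation.

\subsection{Finite averaging time}

Let $\epsilon=s/n$ with fixed $s>0$, and put $x=\omega\sqrt n$. From now on $\gamma=\Delta^2x^2/8$, and $\M$ denotes the process (\ref{sde}) with $(\omega,\epsilon)$ replaced by $(x,s)$. Its unit of length corresponds to $n$ sites. An arrow will mean that every fixed tolerance is met w.o.p. We show that, for smooth $f$ with compact support in $(0,\infty)$,
\begin{equation}\label{fixed}
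n^{3/2}\int f(\omega\sqrt n)\,\Lambda_n^{s/n}(d\omega)\longrightarrow\frac1\pi\int f(x)G_s(x)\,dx,
\end{equation}
where $G_s$ is given in Eq.~(\ref{G}) below.

Take a smooth compactly supported function $\Psi(x,r,\rho,X)$, with $x>0$ on its support, and consider $\int\Psi(x,r_0,\rho_n,M_{n0})\,dx$. Truncate $r_0$ and $\rho_n$ at distance $N=zn$, with a fixed integer $z$. By Eq.~(\ref{weyl}) the error is $O(e^{-csz})$. Now apply Eq.~(\ref{self}) successively to the three disjoint segments $[-N,0]$, $[n,n+N]$ and $[0,n]$. This gives
\[
\int\E\,\Psi\big(x,r^{(z)},\rho^{(z)},R(x\tau_n/\sqrt n)\M_1\big)\,dx .
\]
Here $r^{(z)}$ and $\rho^{(z)}$ are copies of $(\M_z)_{12}/(\M_z)_{22}$, independent of each other and of $\M_1$. Their phases are uniform. Since $\tau_n\ge n/2$, the argument of $R$ oscillates rapidly with $x$. In the limit it may be replaced by an independent uniform phase $\varphi$.

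Next let $z\to\infty$. By Eq.~(\ref{ito}), the variable $y=(1+|r^{(z)}|^2)/(1-|r^{(z)}|^2)=U/\Phi$ is a diffusion on $[1,\infty)$ with generator
\[
2\gamma\,e^{sy/\gamma}\,\partial_y\,e^{-sy/\gamma}(y^2-1)\,\partial_y .
\]
It is positive recurrent and converges in law to the density proportional to $e^{-sy/\gamma}$, a well-known result \cite{Ber,FPY}. The limiting coefficients therefore satisfy
\begin{equation}\label{stat}
|r|^2=\frac{\gamma\mathcal E}{2s+\gamma\mathcal E},\qquad|\rho|^2=\frac{\gamma\mathcal E'}{2s+\gamma\mathcal E'},
\end{equation}
with independent exponential variables $\mathcal E,\mathcal E'$ of mean one.

The expression (\ref{green}) is continuous on the set where $\det M_{n0}=1$, $|b|\ge|a|$ and $|\rho_n|<1$. It obeys $|g_{0n}|\le CW_n\|M_{n0}\|/s$ with $\ell=n$. By Eqs.~(\ref{refl}) and (\ref{mom}), the quantities $|g_{0n}|$, $\|M_{n0}\|$ and $(1-|\rho_n|)^{-1}$ have bounded frequency moments w.o.p. Hence the convergence extends from $\Psi$ to $f(x)(\im g_{0n})^2$.

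In the limit, with $(a,b)=\M_1(r,1)$, the Green function becomes
\[
g=\frac i2\,\frac{(1+r)(1+\rho)\,e^{i\varphi}}{b-e^{2i\varphi}\rho a}.
\]
The $\varphi$-average of $g^2$ vanishes. That of $|g|^2$ is $\frac14|1+r|^2|1+\rho|^2/(|b|^2-|\rho a|^2)$. By conjugation invariance, the law of $(|a|,|b|)$ does not depend on the phase of $r$. So we may average the numerator over the phases of $r$ and $\rho$. For the denominator, Eq.~(\ref{ito}) with $U_z=|\M_z(r,1)|^2$ gives
\[
|b|^2-|\rho a|^2=1-|r|^2+2s\int_0^1U_z\,dz+(1-|\rho|^2)|a|^2 .
\]
This proves Eq.~(\ref{fixed}), with
\begin{equation}\label{G}
G_s(x)=8s\,\E(\im g)^2=\frac12\,\E\,\frac{(1+|r|^2)(1+|\rho|^2)}{(2s+\gamma\mathcal E)^{-1}+\int_0^1U_z\,dz+|a|^2(2s+\gamma\mathcal E')^{-1}} .
\end{equation}
The fraction is bounded by $4(2s+\gamma\mathcal E)$. By dominated convergence, the last expression defines a function that is continuous in $s\ge0$, including $s=0$, and locally bounded in $(s,x)$.

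\subsection{Infinite averaging time}

So far $n\to\infty$ has been taken at fixed $s$, whereas $\overline{e_n}$ requires $s\to0$ first. We now exchange the limits. Given $f$ as above and $\delta>0$, we find $s_1>0$ such that w.o.p.
\begin{equation}\label{exch}
n^{3/2}\Big|\int f(\omega\sqrt n)\,(\Lambda_n^{s/n}-\Lambda_n^0)(d\omega)\Big|\le\delta\qquad\text{for all }s\le s_1 .
\end{equation}
The obstacle consists of almost degenerate pairs of modes. In the spirit of Mott's argument \cite{Mott}, one member of such a pair must extend far away, and Eq.~(\ref{tight}) makes this rare.

Let $f$ vanish beyond $X\ge1$, and put $I=[0,2X/\sqrt n]$ and $c_\nu=Q_\nu(0)Q_\nu(n)$. Since $\sum|c_\nu|\le1$, on the support of $f$ we have
\[
2\im g_{0n}=\sum_{\omega_\nu\in I}c_\nu\Pi_\epsilon(\omega-\omega_\nu)+O(s).
\]
By Eq.~(\ref{nash}), $\sum_{\omega_\nu\in I}|c_\nu|\le Cn^{-1/2}$. The remainder therefore contributes $O(s^2n^{-3/2})$ to $\int f\,d\Lambda_n^\epsilon$.

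The function $\frac{2\epsilon}\pi\Pi_\epsilon^2$ is a probability density with first absolute moment $O(\epsilon)$. So the diagonal terms of the square give $\int f\,d\Lambda_n^0+O(n^{-2})$. The off-diagonal terms are bounded by $C(\Sigma_0+\Sigma_n)$, where
\[
\Sigma_j=\sum_{\nu\ne\nu'}q_\nu q_{\nu'}\frac{4s^2}{4s^2+n^2(\omega_\nu-\omega_{\nu'})^2},\qquad q_\nu=Q_\nu(j)^2 .
\]
All sums in this subsection run over frequencies in $I$.

Fix $j\in\{0,n\}$ and put $\mathfrak g(\omega)=\im g_{jj}(\omega+i/n)$. This function varies by a bounded factor over intervals of length $1/n$. Its frequency moments are bounded w.o.p., by Eqs.~(\ref{gb}) and (\ref{mom}). Together with Eq.~(\ref{img}) this gives, for $k=1,2$,
\begin{equation}\label{harn}
\sum_{\nu'}\frac{q_{\nu'}}{1+n^2(\omega-\omega_{\nu'})^2}\le\frac{2\mathfrak g(\omega)}n,\qquad
\sum_\nu q_\nu\,\mathfrak g(\omega_\nu)^k\le C\int_{2I}\mathfrak g^{k+1}d\omega\le Cn^{-1/2}.
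\end{equation}

Take $\ell=zn$ with a large integer $z$, and let $V(\omega)$ be $W_j$ at the real frequency $\omega$. Put $t=|\omega'-\omega|$ and $X_k=M_{kj}(\omega)^{-1}M_{kj}(\omega')$. Then $\|X_{k\pm1}-X_k\|\le Ct\|M_{kj}(\omega)\|^2\|X_k\|$. For $t\le c/\ell V(\omega)$ and $|k-j|\le\ell$, Gronwall's inequality yields
\begin{equation}\label{stab}
\|X_k-1\|\le Ct\,\ell V(\omega),\qquad V(\omega')\le4V(\omega).
\end{equation}

Call a mode \emph{inner} if $\sum_{|k-j|\le\ell}Q_\nu(k)^2\ge0.9$. Two different inner modes repel each other:
\begin{equation}\label{rep}
t=|\omega_\nu-\omega_{\nu'}|\ge\frac c{\ell V^2},\qquad V=V(\omega_\nu).
\end{equation}
To see this we may assume $t\le c/\ell V$. Let $Y_k$ and $Y_k'$ be the amplitudes of the two modes. Since $\sum_kK_k^{-1}S_k^2=1$, both $\sum|Y_k|^2$ and $\sum|Y_k'|^2$ are bounded by $C$. It follows that $|Y_j'|^2\le CV/\ell$, while $|Y_j|^2\ge c/\ell V$ because the mode is inner.

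The determinant $\det(Y_k,Y_k')$ changes by $O(t|Y_k||Y_k'|)$ in one step and vanishes at infinity. It is therefore $O(t)$. Hence $Y_j'=\alpha Y_j+Y''$ for some scalar $\alpha$, with $|Y''|\le Ct\sqrt{\ell V}$. From
\[
Y_k'-\alpha Y_k=M_{kj}(\omega_\nu)\big[Y''+(X_k-1)Y_j'\big]
\]
and Eq.~(\ref{stab}), the norm of $Q_{\nu'}-\alpha Q_\nu$ on $|k-j|\le\ell$ is at most $Ct\,\ell V^2$. On the other hand, orthogonality bounds the overlap of the two modes in this region by $0.1$. The squared norm is thus at least $0.9-0.01/0.9$, which proves Eq.~(\ref{rep}).

Call a mode \emph{exceptional} if it is not inner or if $V(\omega_\nu)>4V_0$, where $V_0\ge1$ is a constant. We apply the bound $\Lambda^0_n(\mathbb R_+)\le Cn^{-3/2}$ to all pairs of sites $(j,k)$ with $|k-j|>\ell$. The failure probabilities are summable over $k$. So w.o.p.\ the modes that are not inner have total weight
\[
\sum q_\nu\le10\sum_{|k-j|>\ell}\sum_\nu Q_\nu(j)^2Q_\nu(k)^2\le C(zn)^{-1/2}.
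\]
If $V(\omega_\nu)>4V_0$, Eq.~(\ref{stab}) shows that $V>V_0$ within a distance $c/\ell V_0$ of $\omega_\nu$. By Eqs.~(\ref{harn}) and (\ref{mom}), these modes have total weight at most
\[
CzV_0\int_{2I\cap\{V>V_0\}}\mathfrak g\,d\omega\le\frac{Cz}{V_0}\int_{2I}V^2\mathfrak g\,d\omega\le\frac{C_z}{V_0}\,n^{-1/2}.
\]

By Eq.~(\ref{rep}), every pair closer than $\theta/n$, with $\theta=c/zV_0^2$, contains an exceptional mode. For $s\le1/2$ the kernel in $\Sigma_j$ is at most $[1+n^2(\omega_\nu-\omega_{\nu'})^2]^{-1}$. For the pairs that are not this close, it is at most $8s^2/\theta^2$ times that expression. Equation (\ref{harn}) and the Schwarz inequality now give
\[
n^{3/2}\,\Sigma_j\le C\big(z^{-1/2}+C_z/V_0\big)^{1/2}+Cs^2/\theta^2 .
\]
None of the events used depends on $s$. Choosing first $z$, then $V_0$ and then $s_1$ proves Eq.~(\ref{exch}). By the continuity of $G_s$, Eq.~(\ref{fixed}) also holds at $s=0$.

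\subsection{Scaling function and prefactor}

We can now prove Eq.~(\ref{unif}), with
\begin{equation}\label{F}
F(s)=\frac1{2\pi}\int_0^\infty(B^2+A^2x^2)\,G_s(x)\,dx .
\end{equation}
The bounds (\ref{tight}) pass to the limit $G_s$, uniformly for $s\le s_0$. Hence $F$ is finite and continuous on $[0,\infty)$. Equations (\ref{kin}), (\ref{tight}) and (\ref{fixed}) give $n^\eta k_n^{[T]}\to F(s)$ for each fixed $s=n/2T$.

For small $s$ this convergence is uniform by Eq.~(\ref{exch}). On an interval $[s_1,s_0]$ it is uniform because $Tk_n^{[T]}$ increases with $T$ and $F$ is continuous. By Eq.~(\ref{vir}), we may replace $k_n$ by $e_n$ for all $s\le s_0$.

For large $s$ we use the finite speed of propagation. The power series of $\dot u_n(t)$ starts at order $t^{2n-1}$ or higher, so $|\dot u_n(t)|\le Ce^{-n}$ for $t\le cn$. For $t\ge cn$ and $T\le n$ we have $e^{-t/T}\le e^{-c(n/T-1)}e^{-t/n}$. Therefore, for all $T$,
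\begin{equation}\label{dom}
0\le e_n^{[T]}\le k_n^{[T]}\le Ce^{-2n}+Ce^{-cn/T}\sup_{T'\ge n}k_n^{[T']}.
\end{equation}
The supremum is at most $Cn^{-\eta}$ w.o.p. Thus $F(s)\le Ce^{-cs}$, and Eq.~(\ref{unif}) holds w.o.p.\ for any tolerance. The Borel--Cantelli lemma gives almost sure convergence. Convergence in the mean follows because $k_n$ is bounded by twice the total energy.

It remains to compute $F(0)$. At $s=0$ we have $|r|=|\rho|=1$ and $\Phi=0$. Equation (\ref{ito}) then gives $U_z=2\exp(2\sqrt\gamma\,\mathcal B_z+2\gamma z)$ and $|a|^2=U_1/2$. By Brownian scaling $G_0=\gamma P(\gamma)$, where
\[
P(y)=\E\Big[\frac1{2\mathcal E}+\int_0^ye^{2(\mathcal B_z+z)}dz+\frac{e^{2(\mathcal B_y+y)}}{2\mathcal E'}\Big]^{-1}.
\]
We evaluate this by the usual mapping to Liouville quantum mechanics \cite{Kol,CT}. Write the inverse as $\int_0^\infty e^{-t[\cdots]}dt$ and put $2t=e^{2u}$. Use $\E e^{-t/2\mathcal E}=e^u\mathsf K_1(e^u)$, where $\mathsf K$ is the modified Bessel function, and remove the drift with the Girsanov factor $e^{\mathcal B_y-y/2}$. The Feynman--Kac formula gives
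\[
P(y)=e^{-y/2}\int h\,e^{-y\mathcal H}h\,du,\qquad h(u)=e^{2u}\mathsf K_1(e^u),\qquad\mathcal H=\tfrac12\big(-\partial_u^2+e^{2u}\big).
\]
The operator $\mathcal H$ has eigenfunctions $\mathsf K_{ik}(e^u)$, eigenvalues $k^2/2$ and spectral measure $2\pi^{-2}k\sinh(\pi k)\,dk$, $k>0$. By formula 6.576.4 of Ref.~\cite{GR},
\[
\int_0^\infty t\,\mathsf K_1(t)\mathsf K_{ik}(t)\,dt=\frac{\pi^2(1+k^2)}{4(1+\cosh\pi k)} .
\]
We arrive at
\begin{equation}\label{gog}
P(y)=\frac18\int_0^\infty\varpi(k)(1+k^2)^2e^{-(1+k^2)y/2}dk,
\end{equation}
which is Gogolin's function \cite{Gog}. Changing the variable in Eq.~(\ref{F}) from $x$ to $\gamma$ gives
\[
F(0)=\frac1{\sqrt2\,\pi\Delta}\int_0^\infty\Big(B^2y^{1/2}+\frac{8A^2}{\Delta^2}\,y^{3/2}\Big)P(y)\,dy=\frac{J_+B^2}{8\sqrt\pi\,\Delta}+\frac{3J_-A^2}{\sqrt\pi\,\Delta^3}.
\]
Restoring the units yields Eq.~(\ref{main}).

The dependence on the disorder agrees with Ref.~\cite{LSA}. However, the prefactors given there coincide with ours only if $8\lambda=J_+^2$ for a momentum excitation and $(8\lambda)^{3/2}=16J_-$ for a displacement. The weight $\varpi$ is a probability density with second moment one, so Jensen's inequality gives $J_+<\sqrt2$ and $J_->1/\sqrt2$. The two conditions thus require $\lambda<0.25$ and $\lambda>0.62$, respectively. No single $\lambda$ can describe both excitations, because they probe different moments of a function that is not an exponential.

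\subsection{Moments of the local energy}

For $\nu>0$ let $m_\nu^{[T]}=\sum_n|n|^\nu e_n^{[T]}$, where we omit the normalization by the total energy. With probability one, Eq.~(\ref{dom}) gives
\[
0\le e_n^{[T]}\le C'\big(|n|^{-\eta}e^{-c|n|/T}+e^{-2|n|}\big)
\]
for all $n\ne0$ and all $T$, with a sample dependent constant $C'$. We may therefore insert Eq.~(\ref{unif}) into the sum. As $T\to\infty$, almost surely,
\begin{equation}\label{moments}
m_\nu^{[T]}\sim
\begin{cases}
2\,(2T)^{\nu+1-\eta}\displaystyle\int_0^\infty s^{\nu-\eta}F(s)\,ds,&\nu>\eta-1,\\[2mm]
2\,\mathcal C\ln T,&\nu=\eta-1,\\[1mm]
\displaystyle\sum_n|n|^\nu\,\overline{e_n}<\infty,&\nu<\eta-1 .
\end{cases}
\end{equation}
The integral is positive and finite, since $F$ is nonnegative and continuous, $F(0)>0$ and $F(s)\le Ce^{-cs}$. The disorder average of Eq.~(\ref{dom}) gives the same laws for $\langle m_\nu^{[T]}\rangle$. The exponents are those predicted in Ref.~\cite{LSA}, and for $\nu=2$ in Ref.~\cite{DK}. Equation (\ref{moments}) establishes them for time averages in a single sample and shows that the amplitudes of the growing moments are nonrandom.

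\section{SUMMARY AND CONCLUSIONS}

We have determined the tail of the energy profile left by a one-site excitation in an infinite harmonic chain with random couplings. In almost every sample the time averaged energy at site $n$ is asymptotic to $\mathcal C|n|^{-\eta}$, with the prefactor (\ref{main}). The distribution of the couplings enters only through the mean and the variance of $1/K$. No weak disorder assumption is involved, because the modes that reach a distant site are weakly scattered in any case.

Sample to sample fluctuations of the time averaged profile thus become negligible in the tail. According to Eq.~(\ref{unif}), averaging over a time of the order of the travel time $|n|/c_s$ already removes them. The limiting profile is reached once $T\gg|n|/c_s$.

We make no statement about the instantaneous energy $e_n(t)$, which is an almost periodic function of time \cite{LSA}. A direct comparison with the simulations of Ref.~\cite{LSA} would require the prefactor for an excitation at a free end, which we have not computed. The anharmonic chain also remains open. There, Eq.~(\ref{main}) provides a reference without adjustable parameters, against which the tail of a single realization can be tested.

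\end{document}
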